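\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Ee{{\mathbb E}}
\newcommand\Pp{{\mathbb P}}
\newcommand\PPP{{\mathbf P}}
\newcommand\Ps{{\mathbf P}_{\!sym}}
\newcommand\MMM{{\mathscr M}}
\newcommand\DD{{\mathcal D}}
\newcommand\EE{{\mathcal E}}
\newcommand\eps{\varepsilon}
\newcommand\un{{\mathbf 1}}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\newcommand{\pf}[1]{\medskip\noindent{\sc Proof of #1. }}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1 }}

\begin{document}

\title{On the optimal exponents in Kac's chaos and entropy chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponents in the two main quantitative estimates of Hauray and Mischler on Kac's chaos in $\R^d$.

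First, under a moment bound of order $k$, we determine the exact modulus with which a finite marginal controls all the other measures of chaos. Its exponent is $1/\max(d+1,2+d/k)$, with a necessary logarithmic correction when the two numbers coincide. The known exponents were those below $1/(d+1+d/k)$.

Next, we show that a fixed marginal behaves better. When $k>10$, the optimal exponent for the control of the $j$-th marginal by the second one is $\frac{2dj+1}{(d+1)(2d(j-1)+1)}$, for every $j\ge3$.

Last, we prove that a chaotic sequence with bounded Fisher information is entropy chaotic under any moment bound of order $k>0$, with the optimal exponent $2/3$. The known estimate needed $k>2$ and had the exponent $1/2-1/k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Kac's chaos expresses that, in a large system of identical particles, any fixed number of them are almost independent. It is the basic notion in the study of mean-field limits, see \cite{Sz}. Throughout the paper $E=\R^d$, $\Ps(E^N)$ is the set of symmetric probability measures on $E^N$, and $G^N_j$ is the marginal of $G^N\in\Ps(E^N)$ on the first $j$ variables.

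\begin{defin}[\cite{Kac}]
Let $f\in\PPP(E)$. A sequence $G^N\in\Ps(E^N)$ is $f$-chaotic if, for each $j\ge1$, $G^N_j$ converges weakly to $f^{\otimes j}$ as $N\to\infty$.
\end{defin}

We measure this convergence as Hauray and Mischler do in \cite{HM}. Let $W_1$ be the transport distance on $\PPP(E^j)$ for the cost
$$
d_{E^j}(X,Y):=\frac1j\sum_{i=1}^j\min(|x_i-y_i|,1),
$$
and let $\mu^N_X:=N^{-1}\sum_i\delta_{x_i}$. For $1\le j\le N$ we set
$$
\Omega_j(G^N;f):=W_1(G^N_j,f^{\otimes j}),\qquad
\Omega_\infty(G^N;f):=\int_{E^N}W_1(\mu^N_X,f)\,G^N(dX).
$$
These numbers lie in $[0,1]$, and we often omit their arguments. We also write
$$
M_k(f):=\int_E(1+|x|^2)^{k/2}f(dx),\qquad \MMM_k:=M_k(f)+M_k(G^N_1),
$$
and we use the normalized entropy and Fisher information
$$
H(G^N):=\frac1N\int_{E^N}G^N\ln G^N,\qquad
I(G^N):=\frac4N\int_{E^N}\bigl|\nabla\sqrt{G^N}\bigr|^2 .
$$

The first main result of \cite{HM}, Theorem 1.2 there, compares the measures of chaos. For $j,\ell\in\{1,\dots,N\}\cup\{\infty\}$ with $\ell\ne1$, it gives
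\begin{equation}\label{HM1}
\Omega_j\le C(d,k,\gamma)\,\MMM_k^{1/k}\Bigl(\Omega_\ell+\frac1N\Bigr)^\gamma
\end{equation}
for every $0<\gamma<(d+1+d/k)^{-1}$. The second one, \cite[Theorem 1.4]{HM}, concerns chaotic sequences for which $I(G^N)$ and a moment of order $k>2$ are bounded. It gives
\begin{equation}\label{HM2}
|H(G^N)-H(f)|\le C\,\Omega_N^{1/2-1/k}.
\end{equation}
These estimates convert a rate obtained by one method (hierarchy, coupling, empirical measure) into a rate for the other notions of chaos. We determine how much must be lost in the conversion.

\medskip\noindent
{\bf Summary of Section \ref{sec:kac}.}
For $p,q>1$ and $t>0$, let
$$
\omega_{p,q}(t):=
\begin{cases}
t^{1/\max(p,q)}&\text{if }p\ne q,\\
\bigl(t\ln(e+1/t)\bigr)^{1/p}&\text{if }p=q,
\end{cases}
\qquad \omega_{p,q}(0):=0 .
$$
We put $d':=\max(d,2)$, $L_N:=\sqrt{\ln(e+N)}$ if $d=2$, and $L_N:=1$ otherwise.

\begin{theo}[Optimal equivalence of the measures of chaos]\label{th:A}
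Let $d\ge1$ and $k>0$. There exist $C,c,t_0>0$, depending only on $d$ and $k$, with the following properties.

\smallskip\noindent
{\bf (1)} Let $f\in\PPP(E)$ and $G^N\in\Ps(E^N)$ be such that $V:=\MMM_k^{d/k}$ is finite. For all $j,\ell\in\{1,\dots,N\}\cup\{\infty\}$ with $\ell\neq1$,
\begin{equation}\label{eq:A}
\Omega_j\le C\,\omega_{d+1,\,2+d/k}(V\,\Omega_\ell)+C\,L_N\,\omega_{d',\,1+d/k}(V/N).
\end{equation}

\noindent
{\bf (2)} For every $t\in(0,t_0]$ and every integer $\lambda\ge1$, there exist $f$ and a sequence $(G^N)$ such that $G^N_1=f$, $V\le C\lambda^d$ and, for all $1\le\ell\le N$,
$$
\Omega_\ell\le\ell\,\lambda^{-d}\,t,\qquad \Omega_\infty\ge c\,\omega_{d+1,\,2+d/k}(t).
$$

\noindent
{\bf (3)} Let
$$
\gamma_*:=\frac1{\max(d+1,\,2+d/k)} .
$$
The set of exponents $\gamma>0$ for which \eqref{HM1} is valid is exactly $(0,\gamma_*]$ if $k(d-1)\ne d$, and exactly $(0,\gamma_*)$ if $k(d-1)=d$.
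\end{theo}

By (2), the first term of \eqref{eq:A} is optimal both in $\Omega_\ell$ and in the moment, and this remains so for each fixed $\ell\ge2$. For $d\ge2$ the tails cost nothing in the exponent as soon as $k>d/(d-1)$. For example, with finite energy in dimension three the exponent is $1/4$, whereas \cite{HM} gives any exponent below $2/11$. For $d=1$ we obtain the endpoint of the range of \cite{HM}, and we show that it cannot be exceeded.

Hauray and Mischler ask, after \cite[Theorem 2.13]{HM}, whether their rates can be improved in the way known for independent samples. Theorem \ref{th:A} says how far this is possible. For measures carried by a fixed ball, Lemma \ref{lem:local} below also removes the logarithm in \cite[Corollary 2.11(i)]{HM}.

For independent or weakly dependent samples, the convergence of empirical measures is now well understood, see Fournier and Guillin \cite{FG}, Bobkov and Ledoux \cite{BL} and Borda \cite{Bo}. The second term of \eqref{eq:A} is a rate of that kind. Those works treat dependence through pairwise independence or mixing coefficients, and we know of no earlier improvement of the exponent in \eqref{HM1}.

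Our proof keeps an idea of Mischler and Mouhot \cite{MM}, also used in \cite{HM}: the mean square of a Hilbert norm of the empirical measure involves only two particles. We combine it with the smoothing in $H^{-1}$ of \cite{AST,BL}, which would be enough for the upper bound on a bounded set. The new point is to work in each unit cube at its own scale, and to share the quantity $\Omega_2$ among the cubes. The lower bounds come from stratified random measures.

\medskip\noindent
{\bf Summary of Section \ref{sec:fixed}.}
The estimate \eqref{eq:A} is uniform in $j$. When $j$ is fixed, the best exponent is larger, and it depends on $j$.

\begin{theo}[From two particles to $j$ particles]\label{th:B}
Let $d\ge1$, $j\ge3$ and
$$
\gamma_j:=\frac1{d+1}\cdot\frac{2dj+1}{2d(j-1)+1}.
$$
{\bf (1)} For every $k>10$ there exists $C=C(d,j,k)$ such that, for all $N\ge j$, $G^N\in\Ps(E^N)$ and $f\in\PPP(E)$,
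\begin{equation}\label{eq:B}
\Omega_j\le C\,\MMM_k^{1/k}\Bigl(\Omega_2+\frac1N\Bigr)^{\gamma_j}.
\end{equation}
{\bf (2)} There exists $c=c(d,j)>0$ such that, for arbitrarily small values of $t>0$, one can find $f\in\PPP([0,1]^d)$ and a sequence $(G^N)$ with $G^N_1=f$ and
$$
\Omega_2\le t,\qquad\Omega_j\ge c\,t^{\gamma_j}\qquad\text{for all }N\ge j.
$$
Hence \eqref{eq:B} fails for every larger exponent.
\end{theo}

For $d=1$ one finds $\gamma_3=7/10$ and $\gamma_4=9/14$. In every dimension $\gamma_j$ decreases to $1/(d+1)$ as $j\to\infty$. The upper bound is the most delicate result of the paper: by Theorem \ref{th:A}(2), it cannot be obtained by going through $\Omega_\infty$. It relies on two kinds of positivity, that of the two-particle law as a measure and that of the covariance as a quadratic form. We do not claim that the threshold $k>10$ is optimal, and we leave open the best exponent for fixed $j>\ell\ge3$.

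\medskip\noindent
{\bf Summary of Section \ref{sec:entropy}.}
Following \cite{HM}, we say that $(G^N)$ is $f$-entropy chaotic if $G^N_1\to f$ weakly and $H(G^N)\to H(f)<\infty$.

\begin{theo}[Optimal rate for entropy chaos]\label{th:C}
Let $d\ge1$ and $k>0$.

\smallskip\noindent
{\bf (1)} There exists $C=C(d,k)$ such that, whenever $\MMM_k$ and $K:=\max(I(G^N),I(f))$ are finite,
\begin{equation}\label{eq:C}
|H(G^N)-H(f)|\le C\,K^{1/3}\,\Omega_N^{2/3}+C\,\Omega_N\ln\frac{\MMM_k}{\Omega_N}.
\end{equation}
In particular, an $f$-chaotic sequence for which $I(G^N)$ and $M_k(G^N_1)$ are bounded is $f$-entropy chaotic.

\smallskip\noindent
{\bf (2)} Let $f$ be the standard Gaussian measure. There exist $c>0$ and an $f$-chaotic sequence, with bounded Fisher information and bounded moments of every order, such that $H(G^N)-H(f)\ge c\,\Omega_N^{2/3}>0$ for all large $N$.
\end{theo}

For instance, when $d=3$ and $k=4$, Theorems \ref{th:A} and \ref{th:C} bound the entropy difference by $C(\Omega_2+1/N)^{1/6}$. The combination of \eqref{HM1} and \eqref{HM2} gives exponents below $1/19$. We treat only the whole space, while \cite{HM} also proves \eqref{HM2} in a class of domains.

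The estimate \eqref{HM2} comes from the HWI inequality of Otto and Villani \cite{OV}. This has remained the usual route to entropy chaos, see \cite{Ca,CE} and recently \cite{FLW}. It involves the quadratic transport distance, which explains the condition $k>2$. We prove instead an HWI inequality for the bounded cost itself. As in Wu's proof of a weak HWI inequality \cite[Section 3.4.5]{RS}, we first add a small noise. We then compare the smoothed entropies by the argument of Polyanskiy and Wu \cite{PW}. The effect of the noise is estimated by a logarithmic Sobolev inequality, as in Aras, Lee, Pananjady and Courtade \cite{ALPC}. Our contribution is to carry out this scheme with a heavy-tailed noise.

\section{Kac's chaos: the optimal modulus}\label{sec:kac}

\subsection{Definitions and notations}
The letters $C,c$ denote positive constants that may change from line to line. They depend only on $d$ and $k$, and in Section \ref{sec:fixed} also on $j$ and on an auxiliary exponent $\eta$.

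For a function $\varphi$ and a finite signed measure $\sigma$ on a Euclidean space, let
$$
\|\varphi\|_{BL}:=\max(\|\varphi\|_\infty,\Lip\varphi),\qquad
\|\sigma\|_*:=\sup_{\|\varphi\|_{BL}\le1}\langle\sigma,\varphi\rangle .
$$
We have $d_{E^j}(X,Y)\le\min(|X-Y|,1)\le j\,d_{E^j}(X,Y)$. The Kantorovich--Rubinstein duality therefore gives
\begin{equation}\label{eq:dual}
W_1(F,G)\le\|F-G\|_*\le2j\,W_1(F,G)\qquad\text{for }F,G\in\PPP(E^j).
\end{equation}
We write $x=(x^1,\dots,x^d)$ and $\chi(x):=\prod_{i=1}^d(1-|x^i|)_+$. The functions $\chi_z:=\chi(\cdot-z)$, $z\in\Z^d$, form a partition of unity. The functions $\omega_{p,q}$ are increasing, and they satisfy $\omega_{p,q}(1)\ge1$ and $\omega_{p,q}(st)\le s\,\omega_{p,q}(t)$ for $s\ge1$.

The following facts are known.

\begin{lem}\label{lem:basic}
Let $X$ have law $G^N\in\Ps(E^N)$, and let $f,g\in\PPP(E)$.

(i) $\Omega_j\le\Omega_\ell$ for $1\le j\le\ell\le N$.

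(ii) $W_1(f^{\otimes j},g^{\otimes j})\le W_1(f,g)$ and $W_1\bigl(G^N_j,\Ee(\mu^N_X)^{\otimes j}\bigr)\le j^2/N$.

(iii) $|\Omega_N(G^N;f)-\Omega_\infty(G^N;f)|\le\Omega_\infty(f^{\otimes N};f)$.
\end{lem}

\pf{Lemma \ref{lem:basic}}
For (i), symmetrize an optimal coupling of $G^N_\ell$ and $f^{\otimes\ell}$, and keep $j$ pairs of coordinates. The first part of (ii) follows from a product coupling. For the second part, $\Ee(\mu^N_X)^{\otimes j}$ is the law of $(X_{i_1},\dots,X_{i_j})$ for independent uniform indices, and these indices are distinct except with probability at most $j^2/N$.

Finally, \cite[Proposition 2.14]{HM} states that the distance $W_1$ between two symmetric measures on $E^N$ equals the transport distance, for the cost $W_1$, between the laws of their empirical measures. The triangle inequality for the latter distance, with third point $\delta_f$, gives (iii).
\qed

\subsection{The upper bound}
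Let $N\ge2$, let $X$ have law $G^N$, and put $\nu:=\mu^N_X-f$. We introduce
$$
\Lambda:=\Ee\bigl[(\delta_{X_1}-f)\otimes(\delta_{X_2}-f)\bigr],\qquad
m_z:=\langle G^N_1+f,\chi_z\rangle,\qquad
\eps_z:=\|(\chi_z\otimes\chi_z)\Lambda\|_* .
$$
Thus $m_z$ is the mass near $z$, and $\eps_z$ is the defect of chaos near $z$.

\begin{lem}\label{lem:local}
There holds $\sum_z\eps_z\le C\,\Omega_2$. Moreover, for each $z\in\Z^d$,
\begin{equation}\label{eq:local}
\Ee\|\chi_z\nu\|_*\le C\min(m_z,A_z)+C\,L_N\min(m_z,B_z),
\end{equation}
where $A_z:=\eps_z^{\frac1{d+1}}m_z^{\frac{d-1}{d+1}}$ and $B_z:=N^{-1/d'}m_z^{1-1/d'}$.
\end{lem}

\pf{Lemma \ref{lem:local}}

\step{Step 1. The sum of the defects.}
We have
$$
\Lambda=(G^N_2-f^{\otimes2})-(G^N_1-f)\otimes f-f\otimes(G^N_1-f),
$$
so that $\|\Lambda\|_*\le4\Omega_2+4\Omega_1\le8\Omega_2$. Take finitely many functions $\varphi_z$ on $E^2$ with $\|\varphi_z\|_{BL}\le1$. The supports of the $\chi_z$ have bounded overlap, hence $\|\sum_z(\chi_z\otimes\chi_z)\varphi_z\|_{BL}\le C$. We test $\Lambda$ against this sum and optimize each $\varphi_z$ separately. This proves the first assertion.

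\step{Step 2. Smoothing.}
Let $\rho$ be a smooth even probability density supported in the unit ball, and let $\rho_h:=h^{-d}\rho(\cdot/h)$ for $0<h\le1$. Put $\sigma:=\chi_z\nu$. Since $\Ee|\sigma|(E)\le m_z$, we have
$$
\Ee\|\sigma\|_*\le m_z,\qquad\Ee\|\sigma-\rho_h*\sigma\|_*\le h\,m_z .
$$
The function $\rho_h*\sigma$ is supported in $z+[-2,2]^d$. A test function with $\|\varphi\|_{BL}\le1$, multiplied by a fixed cutoff around this cube, has $H^1$ norm at most $C$. Therefore
$$
\|\rho_h*\sigma\|_*^2\le C\|\rho_h*\sigma\|_{H^{-1}}^2=C\iint K_h(x-y)\,\sigma(dx)\,\sigma(dy),
$$
where
$$
K_h(x):=\int_{\R^d}e^{ix\cdot\xi}\,\frac{|\hat\rho(h\xi)|^2}{1+|\xi|^2}\,d\xi .
$$
As $\hat\rho$ decays rapidly, $\|K_h\|_\infty\le C\kappa(h)$, where $\kappa(h):=1$ if $d=1$, $\kappa(h):=\ln(e/h)$ if $d=2$, and $\kappa(h):=h^{2-d}$ if $d\ge3$. We also have $\|K_h\|_{BL}\le Ch^{1-d}$. For $d\ge2$ this follows from $\int|\hat\rho(h\xi)|^2|\xi|^{-1}d\xi=Ch^{1-d}$. For $d=1$ it follows from $K_h=\pi e^{-|\cdot|}*\rho_h*\rho_h$.

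By symmetry,
$$
\Ee\,\nu\otimes\nu=\frac{N-1}N\,\Lambda+\frac1N\,\Ee(\delta_{X_1}-f)^{\otimes2}.
$$
We integrate $\chi_z(x)\chi_z(y)K_h(x-y)$ against this identity. The first term contributes at most $C\eps_zh^{1-d}$. The second contributes at most
$$
N^{-1}\|K_h\|_\infty\,\Ee\bigl(\chi_z(X_1)+\langle f,\chi_z\rangle\bigr)^2\le C\kappa(h)\,m_z/N .
$$
We obtain
\begin{equation}\label{eq:threeterms}
\Ee\|\sigma\|_*\le h\,m_z+C(\eps_zh^{1-d})^{1/2}+C\bigl(\kappa(h)m_z/N\bigr)^{1/2}.
\end{equation}

\step{Step 3. Choice of the scale.}
We may assume $m_z>0$. Let
$$
h:=(\eps_z/m_z^2)^{\frac1{d+1}}+(Nm_z)^{-1/d'},\qquad\text{so that}\quad h\,m_z=A_z+B_z .
$$
If $h\ge1$, then $\Ee\|\sigma\|_*\le m_z\le A_z+B_z$. If $h<1$, we insert in \eqref{eq:threeterms} the bounds $\eps_z\le m_z^2h^{d+1}$ and $1/N\le m_zh^{d'}$. When $d=2$ we also use $h\ge(2N)^{-1/2}$, which gives $\kappa(h)\le CL_N^2$. We find $\Ee\|\sigma\|_*\le CA_z+CL_NB_z$. Together with $\Ee\|\sigma\|_*\le m_z$, this yields \eqref{eq:local}.
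\qed

\pf{Theorem \ref{th:A}(1)}

\step{Step 1. The case $j=\infty$, $\ell=2$.}
We may assume $V\Omega_2<1$ and $V/N<1$, since otherwise \eqref{eq:A} is trivial. We have $\Omega_\infty\le\sum_z\Ee\|\chi_z\nu\|_*$, so we have to sum \eqref{eq:local} over $z$.

Let $u_z:=1+\MMM_k^{-1/k}|z|$. Then $\sum_zm_zu_z^k\le C$. For $R\ge1$ there are at most $CVR^d$ points with $u_z\le R$. A dyadic summation gives, for $\beta\ge0$,
$$
\sum_{u_z\le R}u_z^{-\beta}\le C_\beta\,V\,S_\beta(R),\qquad
S_\beta(R):=\begin{cases}1&\text{if }\beta>d,\\ \ln(eR)&\text{if }\beta=d,\\ R^{d-\beta}&\text{if }\beta<d.\end{cases}
$$
We write
\begin{align*}
A_z&=\eps_z^{\frac1{d+1}}\,(m_zu_z^k)^{\frac{d-1}{d+1}}\,\bigl(u_z^{-k(d-1)}\bigr)^{\frac1{d+1}},\\
B_z&=N^{-\frac1{d'}}\,(m_zu_z^k)^{1-\frac1{d'}}\,\bigl(u_z^{-k(d'-1)}\bigr)^{\frac1{d'}} .
\end{align*}
We apply H\"older's inequality on $\{u_z\le R\}$, and we use $\sum_{u_z>R}m_z\le CR^{-k}$ on the complement. The sums $\sum_z\min(m_z,A_z)$ and $\sum_z\min(m_z,B_z)$ are then bounded by
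\begin{equation}\label{eq:optR}
C\bigl(t\,S_\beta(R)\bigr)^{1/p}+CR^{-k},
\end{equation}
where the parameters $(t,p,q,\beta)$ are respectively
$$
\bigl(V\Omega_2,\ d+1,\ 2+d/k,\ k(d-1)\bigr)\quad\text{and}\quad\bigl(V/N,\ d',\ 1+d/k,\ k(d'-1)\bigr).
$$
In both cases $d-\beta=k(q-p)$. If $t=0$ we let $R\to\infty$. Otherwise we take $R:=t^{-1/(kq)}$, so that $R^{-k}=t^{1/q}$. Then $tS_\beta(R)$ equals $t$ if $p>q$, equals $t^{p/q}$ if $p<q$, and is at most $Ct\ln(e+1/t)$ if $p=q$. Thus \eqref{eq:optR} is at most $C\omega_{p,q}(t)$, as required.

\step{Step 2. The other cases.}
Step 1 applied to $f^{\otimes N}$ shows that $\Omega_\infty(f^{\otimes N};f)$ is bounded by the last term of \eqref{eq:A}. By Lemma \ref{lem:basic}, $\Omega_j\le\Omega_\infty+\Omega_\infty(f^{\otimes N};f)$ for every $j$. If $\ell$ is finite, we conclude with Step 1 and $\Omega_2\le\Omega_\ell$. If $\ell=\infty$, we use $\Omega_\infty\le\omega_{d+1,2+d/k}(V\Omega_\infty)$. The case $N=1$ is trivial because $V\ge1$.
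\qed

\subsection{The lower bound}
Consider finitely many disjoint sets $\{a_i,b_i\}\subset E$, with $h_i:=|a_i-b_i|\in[0,1]$, and weights $p_i\ge0$ of sum $1$. Assume that $a_i$ and $b_i$ are at distance at least $h_i$ from the points of all the other sets. Let the $\xi_i$ be independent, with $\xi_i$ uniform on $\{a_i,b_i\}$, and define
$$
\mu:=\sum_ip_i\,\delta_{\xi_i},\qquad f:=\Ee\mu,\qquad G^N:=\Ee\,\mu^{\otimes N}.
$$

\begin{lem}\label{lem:pairs}
For $1\le\ell\le N$, there holds
$$
\Omega_\ell\le\ell\sum_ip_i^2h_i,\qquad\Omega_\infty\ge\frac12\sum_ip_ih_i .
$$
\end{lem}

\pf{Lemma \ref{lem:pairs}}
Draw independent indices $i_1,\dots,i_\ell$ with law $(p_i)$, independently of the $\xi_i$. The vector with coordinates $X_n:=\xi_{i_n}$ has law $G^N_\ell$. Set $Y_n:=X_n$ if $i_n\notin\{i_1,\dots,i_{n-1}\}$, and otherwise let $Y_n$ be a new independent uniform point of $\{a_{i_n},b_{i_n}\}$. Then $Y$ has law $f^{\otimes\ell}$ and $\Ee|X_n-Y_n|\le(n-1)\sum_ip_i^2h_i$. This proves the first bound.

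If $h_i>0$, the point of $\{a_i,b_i\}$ that differs from $\xi_i$ has $f$-mass $p_i/2$, and it lies at distance at least $h_i$ from the support of $\mu$. Hence $W_1(\mu,f)\ge\frac12\sum_ip_ih_i$. If $X$ has conditional law $\mu^{\otimes N}$, then $\Ee[\mu^N_X\,|\,\mu]=\mu$. By convexity, $\Omega_\infty\ge\Ee\,W_1(\mu,f)$.
\qed

\pf{Theorem \ref{th:A}(2)}
Let $R$ and $1/h$ be positive integers, and let $m>0$. We call {\it block $(R,h,m)$} the set $h\Z^d\cap[2\lambda R,4\lambda R)^d$, split into pairs of neighbours in the first direction, the mass $m$ being shared equally among the pairs. A block contains at least $(\lambda R/h)^d$ pairs.

We use one or several blocks $(R_i,h_i,m_i)$ with $R_{i+1}\ge4R_i$, and we place the remaining mass at the origin, as a set with $a=b=0$. The separation assumption is satisfied, and $M_k(f)\le1+C\lambda^k\sum_im_iR_i^k$. By Lemma \ref{lem:pairs}, it is enough to achieve
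$$
\sum_im_iR_i^k\le1,\qquad\sum_i\frac{m_i^2h_i^{d+1}}{R_i^d}\le t,\qquad\sum_im_ih_i\ge c\,\omega_{d+1,2+d/k}(t).
$$

If $d+1>2+d/k$, we take one block with $R=m=1$ and $1/h=\lceil t^{-1/(d+1)}\rceil$.

If $d+1<2+d/k$, we take one block with $h=1$, $R=\lceil t^{-1/(2k+d)}\rceil$ and $m=R^{-k}$.

In the remaining case $k(d-1)=d$, we set
$$
n:=\Bigl\lfloor\frac{\log_4(1/t)}{2k(d+1)}\Bigr\rfloor,\qquad\tau:=(nt)^{\frac1{d+1}} .
$$
For small $t$ we have $n\ge1$ and $\tau4^{nk}\le(n^2t)^{1/(2d+2)}\le1$. For $1\le i\le n$ we take $R_i:=4^i$ and $m_i:=R_i^{-k}/n$, and we choose for $h_i$ the inverse of an integer with $\tau R_i^k/2\le h_i\le\tau R_i^k$. The first sum equals $1$. The second is at most $n^{-2}\tau^{d+1}\sum_iR_i^{k(d-1)-d}=t$. The third is at least $\tau/2$, which is the required lower bound.
\qed

\pf{Theorem \ref{th:A}(3)}
Let $\gamma$ belong to the stated range. We may assume $V(\Omega_\ell+1/N)\le1$, because $\Omega_j\le1$ and $V^\gamma\le V^{1/d}=\MMM_k^{1/k}$. The first term of \eqref{eq:A} is then at most $C(V\Omega_\ell)^\gamma$. Since $\max(d',1+d/k)<1/\gamma_*$, we can pick $\gamma'$ with $\gamma_*<\gamma'<1/\max(d',1+d/k)$. The second term is at most $CV^{\gamma'}N^{-\gamma}$, and $\gamma'\le1/d$. This proves \eqref{HM1}, with a constant that also depends on $\gamma$.

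Conversely, apply \eqref{HM1} with $j=\infty$ and $\ell=2$ to the examples of (2) with $\lambda=1$, and let $N\to\infty$. We get $\omega_{d+1,2+d/k}(t)\le Ct^\gamma$ for small $t$, which forces $\gamma$ into the stated range.
\qed

\section{Kac's chaos for a fixed number of particles}\label{sec:fixed}

In this section $j\ge3$ is fixed, and we put
$$
a:=d(j-1)+\frac12\ge\frac52,\qquad\text{so that}\quad\gamma_j=\frac{1+d/a}{d+1}.
$$
Theorem \ref{th:B}(1) will follow from an estimate on the centered moments of a random measure on the cube. The set $D$ in the statement serves only to pass from the cube to the whole space.

\begin{prop}\label{prop:moments}
Let $\mu$ be a random probability measure on $[0,1]^d$, $g:=\Ee\mu$ and $\nu:=\mu-g$. Assume that $\|\Ee\,\nu^{\otimes2}\|_*\le\eps$ for some $\eps\in(0,1]$. Let $0<\eta<1/10$, and let $D$ be either the empty set or $[1/4,3/4]^d$. Then every function $\varphi$ on $[0,1]^{dj}$ that vanishes on $D^j$ satisfies
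$$
\bigl|\Ee\langle\nu^{\otimes j},\varphi\rangle\bigr|\le C\,\|\varphi\|_{BL}\;g(D^c)^\eta\,\eps^{\gamma_j}.
$$
\end{prop}

\subsection{Estimates at a fixed scale}
We work under the assumptions of Proposition \ref{prop:moments}. Let $\DD:=\{1,\frac12,\frac14,\dots\}$. For $\delta\in\DD$ let $\Gamma_\delta:=\delta\Z^d\cap[0,1]^d$. A measure $\sigma$ on $[0,1]^d$ is discretized by
$$
\sigma_\delta(x):=\int\chi\Bigl(\frac{y-x}\delta\Bigr)\sigma(dy),\qquad x\in\Gamma_\delta .
$$
For a function $\varphi$ defined at least on $\Gamma_\delta^n$, let $P_\delta\varphi$ be its piecewise multilinear interpolant on $[0,1]^{dn}$. Then
$$
\langle\sigma^{\otimes n},P_\delta\varphi\rangle=\langle\sigma_\delta^{\otimes n},\varphi\rangle .
$$
For dyadic $\delta\le h$ we have $P_\delta P_h=P_h$, and hence $(\sigma_\delta)_h=\sigma_h$. Each partial derivative of $P_\delta\varphi$ is a convex combination of difference quotients of $\varphi$, so that $\Lip P_\delta\varphi\le\sqrt{dn}\,\Lip\varphi$. We denote by $\|\cdot\|_1$ the $\ell^1$ norm on a finite set.

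The covariance matrix $c_\delta:=\Ee\,\nu_\delta\otimes\nu_\delta$ has total sum zero. The assumption on $\Ee\,\nu^{\otimes2}$ therefore gives, for every function $\varphi$ on $\Gamma_\delta^2$,
\begin{equation}\label{eq:cov}
|\langle c_\delta,\varphi\rangle|\le C\eps\Lip\varphi,\qquad\text{and in particular}\quad\|c_\delta\|_1\le C\eps/\delta .
\end{equation}
Since $\mu$ is nonnegative, we also have the pointwise bound
\begin{equation}\label{eq:pos}
c_\delta\ge-g_\delta\otimes g_\delta .
\end{equation}

For $|\varphi|\le A$, \eqref{eq:cov} gives $\langle c_\delta,\varphi\rangle\le CA\eps/\delta$. The next lemma gains a power of $A$. The reason is that, by \eqref{eq:pos}, a high peak of $c_\delta$ cannot be compensated at short distance. Positivity is used in a similar way in the Sobolev--Kantorovich inequalities of Cinti and Otto \cite{CO} and Ledoux \cite{Le}.

\begin{lem}\label{lem:peak}
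For every $\delta\in\DD$ and $A>0$ there exists $v:\Gamma_\delta\to[0,\infty)$, with $\|v\|_1\le C$, such that every $\varphi:\Gamma_\delta^2\to[-A,A]$ satisfies
$$
\langle c_\delta,\varphi\rangle\le C\,A^{1-\frac1{2d}}\,\frac\eps\delta+\frac12\sum_{x,y}\varphi(x,y)^2\,v(x)\,v(y).
$$
\end{lem}

\pf{Lemma \ref{lem:peak}}
If $A\le1$, we take $v=0$ and use \eqref{eq:cov}. Let $A>1$. We set $r:=\delta A^{1/(2d)}$, $L:=A/r$ and
$$
v(x):=\sup_{\delta\le s\le r}\Bigl(\frac2{Ls}\Bigr)^{1/2}g_\delta(B(x,s)),
$$
where $B(x,s)$ is the closed ball. We have $\sum_xg_\delta(B(x,s))\le C(s/\delta)^d$ for $s\ge\delta$. We bound the supremum by a sum over dyadic radii. Since $d>1/2$, this gives
$$
\|v\|_1\le C\sum_{i\ge0,\ 2^i\delta\le r}2^{id}(L2^i\delta)^{-1/2}\le C(r/\delta)^d(Lr)^{-1/2}=C .
$$

Note that $L\eps=A^{1-1/(2d)}\eps/\delta$. By \eqref{eq:cov}, the part of $\varphi$ where $|\varphi|\le L\delta$ contributes at most $CL\eps$. We may thus assume that, at each point, either $\varphi=0$ or $\delta\le|\varphi|/L\le r$. Define on $\Gamma_\delta^2$
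$$
\psi(Z):=\max_{Z'\in\Gamma_\delta^2}\bigl(\varphi(Z')-L|Z-Z'|\bigr)_+ .
$$
This function is $L$-Lipschitz, and
$$
0\le\psi(Z)-\varphi(Z)\le\psi(Z)+\varphi_-(Z)\le\sum_{Z'}|\varphi(Z')|\,\un_{\{|Z-Z'|\le|\varphi(Z')|/L\}} .
$$
Indeed, the terms with $\varphi(Z')>0$ dominate $\psi(Z)$, and those with $\varphi(Z')<0$ dominate $\varphi_-(Z)$. Put $s_{xy}:=|\varphi(x,y)|/L$. From \eqref{eq:cov} and \eqref{eq:pos} we deduce
\begin{align*}
\langle c_\delta,\varphi\rangle&\le\langle c_\delta,\psi\rangle+\langle g_\delta\otimes g_\delta,\psi-\varphi\rangle\\
&\le CL\eps+\sum_{x,y}|\varphi(x,y)|\;g_\delta(B(x,s_{xy}))\;g_\delta(B(y,s_{xy})).
\end{align*}
When $\varphi(x,y)\ne0$, the product of the two masses is at most $\frac12Ls_{xy}v(x)v(y)=\frac12|\varphi(x,y)|v(x)v(y)$. This concludes the proof.
\qed

\medskip
We now pass from two variables to $j$ variables. The use of an independent copy in the proof is the second moment computation familiar from the theory of testing \cite{IS}.

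\begin{lem}\label{lem:tensor}
Let $\delta\in\DD$, $Q>0$, and let $\EE$ be an event of probability $p>0$. Assume that a deterministic weight $w_0:\Gamma_\delta\to(0,\infty)$ satisfies, for some constant $C_0=C_0(d)$,
\begin{equation}\label{eq:w0}
\|w_0\|_1\le C_0,\qquad\sum_x\frac{\nu_\delta(x)^2}{w_0(x)}\le C_0\,Q\quad\text{on }\EE .
\end{equation}
Then
$$
\bigl\|\Ee[\un_\EE\,\nu_\delta^{\otimes j}]\bigr\|_1^2\le C\,Q^{j-2}\,(pQ)^{1-\frac1{2d}}\,\frac\eps\delta .
$$
\end{lem}

\pf{Lemma \ref{lem:tensor}}

\step{Step 1. Two variables.}
Let $b:=\Ee[\un_\EE\,\nu_\delta\otimes\nu_\delta]$, $A:=pQ$ and $w_1(x):=(b(x,x)/A)^{1/2}$. The Cauchy--Schwarz inequality gives $|b|\le A\,w_1\otimes w_1$, as well as
$$
\|w_1\|_1^2\le\|w_0\|_1\sum_x\frac{b(x,x)}{A\,w_0(x)}\le C_0^2 .
$$
Let $v$ be given by Lemma \ref{lem:peak} for this value of $A$, and put
$$
w:=w_0+w_1+v,\qquad\varphi:=\frac b{w\otimes w},\qquad S:=\langle b,\varphi\rangle=\sum_{x,y}\varphi(x,y)^2w(x)w(y).
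$$
We have $\|w\|_1\le C$ and $|\varphi|\le A$. The matrices $\varphi$ and $c_\delta-b=\Ee[\un_{\EE^c}\nu_\delta\otimes\nu_\delta]$ are both positive semidefinite, so that $\langle c_\delta-b,\varphi\rangle\ge0$. Lemma \ref{lem:peak} then gives
$$
S\le\langle c_\delta,\varphi\rangle\le CA^{1-\frac1{2d}}\frac\eps\delta+\frac S2,
\qquad\text{whence}\quad S\le C(pQ)^{1-\frac1{2d}}\frac\eps\delta .
$$

\step{Step 2. More variables.}
Let $(\nu',\EE')$ be an independent copy of $(\nu,\EE)$, and let
$$
Y:=\un_\EE\un_{\EE'}\sum_x\frac{\nu_\delta(x)\,\nu'_\delta(x)}{w(x)} .
$$
By \eqref{eq:w0}, $|Y|\le C_0Q$. Put $T:=\Ee[\un_\EE\nu_\delta^{\otimes j}]$. Expanding the powers of $Y$ gives $\Ee Y^2=S$ and $\Ee Y^j=\sum_{\Gamma_\delta^j}T^2/w^{\otimes j}$. Therefore
$$
\|T\|_1^2\le\|w\|_1^j\;\Ee Y^j\le C\,Q^{j-2}S ,
$$
and Step 1 concludes the proof.
\qed

\subsection{The upper bound}

\pf{Proposition \ref{prop:moments}}
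We may assume $\|\varphi\|_{BL}\le1$.

\step{Step 1. A partition of the probability space.}
Let $h_0\in\DD$ satisfy $h_0\le\eps^{1/(d+1)}<2h_0$. For $h\in\DD$ consider the event
$$
\mathcal A_h:=\Bigl\{\sum_{x\in\Gamma_\delta}\nu_\delta(x)^2\le2h^d\ \text{ for all }\delta\in\DD\text{ with }\delta\ge h\Bigr\}.
$$
The event $\mathcal A_1$ always occurs, since $\nu_1$ is the difference of two probability vectors. By Markov's inequality and \eqref{eq:cov},
$$
\Pp(\mathcal A_h^c)\le\sum_{\delta\ge h}\frac{\|c_\delta\|_1}{2h^d}\le C\eps\,h^{-d-1}.
$$
For $h\in\DD$ with $h\ge h_0$, let $\EE_h$ be the event that $h$ is the smallest element of $\DD\cap[h_0,1]$ for which $\mathcal A_h$ occurs. These events form a partition, and $\EE_h\subset\mathcal A_{h/2}^c$ when $h>h_0$. Hence, for all $h\ge h_0$,
\begin{equation}\label{eq:ph}
p_h:=\Pp(\EE_h)\le C\,(h_0/h)^{d+1}.
\end{equation}
We discard the values of $h$ for which $p_h=0$.

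\step{Step 2. The weights.}
We claim that, for every $\delta\in\DD$, condition \eqref{eq:w0} can be satisfied on $\EE_h$ with $Q=(h/\delta)^d$. If $\delta\ge h$, the constant weight $w_0=\delta^d$ is suitable.

Let $\delta<h$, and let $\pi x$ be a nearest point of $\Gamma_h$ to $x\in\Gamma_\delta$. We set
$$
w_0(x):=g_\delta(x)+Q^{-1}\bigl(h^d+g_h(\pi x)\bigr).
$$
Each fibre of $\pi$ has at most $2^dQ$ points, so $\|w_0\|_1\le C$. Since $\chi((x-\pi x)/h)\ge2^{-d}$ and $(\mu_\delta)_h=\mu_h$, we have $\mu_\delta(\pi^{-1}y)\le2^d\mu_h(y)$ for $y\in\Gamma_h$. We use $\nu_\delta^2\le g_\delta^2+\mu_\delta^2$, and then $\mu_h^2\le2g_h^2+2\nu_h^2$. On $\mathcal A_h$ this gives
$$
\sum_x\frac{\nu_\delta(x)^2}{w_0(x)}\le1+4^dQ\sum_{y\in\Gamma_h}\frac{\mu_h(y)^2}{h^d+g_h(y)}\le1+6\cdot4^dQ .
$$
The claim follows because $Q\ge1$.

Lemma \ref{lem:tensor} now bounds $\|\Ee[\un_{\EE_h}\nu_\delta^{\otimes j}]\|_1^2$ by $Cp_h^{1-1/(2d)}h^{a-1}\eps\,\delta^{-a}$. The same $\ell^1$ norm is trivially at most $2^jp_h$. Thus
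\begin{equation}\label{eq:scale}
\bigl\|\Ee[\un_{\EE_h}\nu_\delta^{\otimes j}]\bigr\|_1\le C\,p_h\min\bigl(1,(\delta_h/\delta)^{a/2}\bigr),\qquad
\delta_h:=\bigl(h^{a-1}\,\eps\,p_h^{-1-\frac1{2d}}\bigr)^{1/a}.
\end{equation}

\step{Step 3. Summation over $\delta$.}
Let $\varphi_{1/4}:=P_{1/4}\varphi$, and let $\varphi_\delta:=P_\delta\varphi-P_{2\delta}\varphi$ for $\delta\le1/8$. Then $\|\varphi_\delta\|_\infty\le C\delta$, $P_\delta\varphi_\delta=\varphi_\delta$, and $\varphi=\sum_{\delta\le1/4}\varphi_\delta$ uniformly. Each $\varphi_\delta$ vanishes on $D^j$, because $D^j$ is a union of closed cells of every dyadic grid of mesh at most $1/4$.

Put $m:=g(D^c)$. As $|\nu|\le\mu+g$, we have $\Ee\,|\nu|^{\otimes j}((D^j)^c)\le Cm$. Combining this with \eqref{eq:scale}, we get
\begin{align*}
\bigl|\Ee\,\un_{\EE_h}\langle\nu^{\otimes j},\varphi_\delta\rangle\bigr|
&\le C\delta\,\min\bigl(m,\ p_h,\ p_h(\delta_h/\delta)^{a/2}\bigr)\\
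&\le C\delta\,m^\eta p_h^{1-\eta}\min\bigl(1,(\delta_h/\delta)^{a(1-\eta)/2}\bigr).
\end{align*}
Since $a(1-\eta)/2>1$, the sum over $\delta$ is geometric on both sides of $\delta_h$. We obtain
\begin{equation}\label{eq:oneh}
\bigl|\Ee\,\un_{\EE_h}\langle\nu^{\otimes j},\varphi\rangle\bigr|\le Cm^\eta p_h^{1-\eta}\delta_h=Cm^\eta\,p_h^\theta\,h^{1-1/a}\eps^{1/a},
\end{equation}
with $\theta:=1-\eta-\frac1a-\frac1{2da}$.

\step{Step 4. Summation over $h$.}
From $d\ge1$ and $a\ge5/2$ we get
$$
\theta-\frac{1-1/a}{d+1}=\frac d{d+1}\Bigl(1-\frac1a\Bigr)-\frac1{2da}-\eta\ge\frac3{10}-\frac15-\eta>0 .
$$
In particular $\theta>0$, and we may insert \eqref{eq:ph} in \eqref{eq:oneh}. The resulting series in $h\ge h_0$ is geometric and dominated by its first term. Its sum is at most
$$
Cm^\eta h_0^{1-1/a}\eps^{1/a}\le Cm^\eta\,\eps^{\frac{1-1/a}{d+1}+\frac1a}=Cm^\eta\eps^{\gamma_j},
$$
which is the announced bound.
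\qed

\pf{Theorem \ref{th:B}(1)}
Let $X$ have law $G^N$, and put $\mu:=\mu^N_X$, $g:=\Ee\mu=G^N_1$ and $\nu:=\mu-g$. Since $\Ee\nu^{\otimes2}=\Ee\mu^{\otimes2}-g^{\otimes2}$, Lemma \ref{lem:basic} and \eqref{eq:dual} give
$$
\|\Ee\,\nu^{\otimes2}\|_*\le\eps:=16\,(\Omega_2+1/N).
$$
We may assume $\eps\le1$ and $\MMM_k<\infty$.

\step{Step 1. Reduction to the cube.}
Fix $\eta\in(1/k,1/10)$. For $R=1,2,4,\dots$, let $\Pi_R$ be the projection of each real coordinate on $[-R,R]$. Let $\Sigma_R$ be $\Pi_R$ followed by the map $s\mapsto\frac12+\frac s{2R}$ in each coordinate. The map $\Sigma_R:E\to[0,1]^d$ is $1$-Lipschitz, so the image of $\mu$ by $\Sigma_R$ satisfies the assumption of Proposition \ref{prop:moments} with the same $\eps$.

Let $\|\varphi\|_{BL}\le1$ on $E^j$. We have
$$
\varphi=\varphi\circ\Pi_1+\sum_{R\ge2}\bigl(\varphi\circ\Pi_R-\varphi\circ\Pi_{R/2}\bigr)
$$
pointwise, with bounded partial sums. The term of index $R\ge1$ has the form $\psi_R\circ\Sigma_R$ with $\|\psi_R\|_{BL}\le4R$. For $R\ge2$, the function $\psi_R$ vanishes on $[1/4,3/4]^{dj}$. Moreover, $g$ gives mass at most $2^k\MMM_kR^{-k}$ to the complement of $[-R/2,R/2]^d$. Since $k\eta>1$, Proposition \ref{prop:moments} yields
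\begin{equation}\label{eq:centered}
\|\Ee\,\nu^{\otimes j}\|_*\le C\eps^{\gamma_j}\sum_RR\,\min\bigl(1,\MMM_kR^{-k}\bigr)^\eta\le C\,\MMM_k^{1/k}\eps^{\gamma_j}.
\end{equation}

\step{Step 2. Conclusion.}
We expand $(g+\nu)^{\otimes j}$. The terms containing exactly one factor $\nu$ have mean zero. With Lemma \ref{lem:basic} we get
$$
\Omega_j\le\frac{j^2}N+\|\Ee\mu^{\otimes j}-g^{\otimes j}\|_*+\Omega_1
\le\frac{j^2}N+\sum_{i=2}^j\binom ji\|\Ee\,\nu^{\otimes i}\|_*+\Omega_2 .
$$
The term $i=2$ is at most $C\eps$. For $3\le i\le j$ we apply \eqref{eq:centered} with $i$ in place of $j$. As $\gamma_j\le\gamma_i\le1$, we obtain \eqref{eq:B}.
\qed

\subsection{The lower bound}
We construct a random measure that takes too few values to make $j$ particles independent, but that makes two particles almost independent. It is built on the classical affine family of pairwise independent variables over a finite field, see \cite{CW}. To reach the exponent $\gamma_j$, each of these variables is used in several cells, in such a way that the repetition is visible only at a small scale.

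\pf{Theorem \ref{th:B}(2)}

\step{Step 1. Construction.}
Let $m\ge1$ be an integer and $n:=2^{dm}$. Let $\mathbb K$ and $\mathbb F$ be the fields of characteristic two with
$$
|\mathbb K|=n^d,\qquad|\mathbb F|=2^{-d}n^{2d(j-1)} .
$$
Since $j\ge3$, we have $|\mathbb F|\ge|\mathbb K|^2$, and we can fix an $\mathbb F_2$-linear surjection $\Theta:\mathbb F\to\mathbb K^2$. We also fix a subset $\mathbb S\subset\mathbb K$ with $n$ elements. Define
$$
\frac1h:=2^{m-1}n^{2(j-1)},\qquad q:=h^{-d}=|\mathbb F\times\mathbb S|=2^{-d}n^{2a}.
$$

We cut $[0,1]^d$ into $q$ cells of side $h$, labelled by $(u,s)\in\mathbb F\times\mathbb S$. We cut each cell into $n^d$ subcells of side $h/n$, labelled by $\alpha\in\mathbb K$. We cut each subcell into $n^d$ cubes of side $h/n^2$, labelled by $\beta\in\mathbb K$. Let $x(u,s;\alpha,\beta)$ denote the centers of these cubes, and let $f$ be the uniform measure on these $qn^{2d}$ points.

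Let $(\xi,\zeta)$ be uniform on $\mathbb F\times\mathbb K^2$, and set $(U_u,U'_u):=\zeta+\Theta(u\xi)\in\mathbb K^2$ for $u\in\mathbb F$. We define
$$
\mu:=\frac1q\sum_{(u,s)}\delta_{x(u,s;\,U_u+sU'_u,\,U'_u)},\qquad G^N:=\Ee\,\mu^{\otimes N}.
$$
Each pair $(U_u+sU'_u,U'_u)$ is uniform on $\mathbb K^2$, so that $G^N_1=f$.

\step{Step 2. Two particles.}
Both $G^N_2$ and $f^{\otimes2}$ give mass $q^{-2}$ to the product of the cells $(u,s)$ and $(\tilde u,\tilde s)$. We couple the two measures inside each such product.

Assume first $u\ne\tilde u$. The variable $\zeta+\Theta(u\xi)$ is uniform and independent of $\xi$, and $\Theta((\tilde u-u)\xi)$ is uniform. Hence $(U_u,U'_u)$ and $(U_{\tilde u},U'_{\tilde u})$ are independent, and the two measures coincide on the product.

Assume next $u=\tilde u$ and $s\ne\tilde s$. Then $(U_u+sU'_u,U_u+\tilde sU'_u)$ is uniform on $\mathbb K^2$. The two measures give the same mass to each product of subcells, so the cost per unit mass is at most $\sqrt d\,h/n$. These products of cells have total mass at most $n/q$.

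Finally, the products of a cell with itself have total mass $1/q$, and there the cost per unit mass is at most $\sqrt d\,h$. Altogether
$$
\Omega_2\le t:=2\sqrt d\,h^{d+1}.
$$

\step{Step 3. $j$ particles.}
The measure $\mu$ takes at most $|\mathbb F|\,n^{2d}=2^{-d}n^{2dj}$ values, each of which has $q$ atoms. Thus $G^N_j$ is carried by at most $2^{-d}(qn^{2d})^j$ of the $(qn^{2d})^j$ atoms of $f^{\otimes j}$. Any coupling must move at least half of the mass, and two distinct atoms are at $d_{E^j}$-distance at least $h/(jn^2)$. Since $n^{2a}=2^dh^{-d}$, we conclude that
$$
\Omega_j\ge\frac h{2jn^2}=c\,h^{1+d/a}=c'\,t^{\gamma_j}.
$$
As $t\to0$ when $m\to\infty$, the proof is complete.
\qed

\section{Entropy chaos and Fisher information}\label{sec:entropy}

\subsection{An HWI inequality for the bounded cost}
Recall that the entropy of a probability measure $F$ with a finite moment of positive order is well defined in $(-\infty,+\infty]$. If moreover $I(F)<\infty$, then $F\ln F\in L^1$ by the Sobolev inequality.

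\begin{prop}\label{prop:HWI}
Let $F,G\in\Ps(E^N)$ be such that $I(F)$ and $M:=M_k(F_1)+M_k(G_1)$ are finite, for some $k>0$. With $w:=W_1(F,G)$, there holds
$$
H(F)\le H(G)+C\,I(F)^{1/3}w^{2/3}+C\,w\ln(M/w),
$$
where $C$ depends only on $d$ and $k$.
\end{prop}

We identify $E^N$ with $\R^n$, $n=dN$. Let $Z$ be a random vector of $\R^n$ whose coordinates are independent, with density $\vartheta(z):=\frac32(1+|z|)^{-4}$. For $r>0$, let $F_r$ be the convolution of $F$ with the law of $rZ$. Since $\vartheta(z+z')\le(1+|z'|)^4\vartheta(z)$, the density $F_r$ is positive and satisfies
\begin{equation}\label{eq:loglip}
|\ln F_r(x)-\ln F_r(y)|\le4\sum_{i=1}^n\ln\Bigl(1+\frac{|x^i-y^i|}r\Bigr).
\end{equation}
In particular, $\ln F_r$ is integrable with respect to every probability measure that has a finite moment of positive order. This applies to $F_r$ and to $G_r$.

\begin{lem}\label{lem:noise}
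For $F$ as in Proposition \ref{prop:HWI}, there holds $H(F)-H(F_r)\le Cr^2I(F)$, with a numerical constant $C$.
\end{lem}

\pf{Lemma \ref{lem:noise}}
Let $\Psi(s)$ be the standard Gaussian measure of $(s,\infty)$. Let $T:\R\to\R$ be the odd function given by $1+T(s)=(2\Psi(s))^{-1/3}$ for $s\ge0$. It is an increasing $C^1$ diffeomorphism, and it sends the standard Gaussian measure to $\vartheta$. The classical bound $-\Psi'(s)/\Psi(s)\le1+s$ for $s\ge0$ gives
$$
0<T'(s)\le\tfrac13\,(1+|s|)\,(1+|T(s)|).
$$
Let $\xi$ be a standard Gaussian vector of $\R^n$. The density $\vartheta$ has a finite moment of order $5/2$, so H\"older's inequality shows that $\tau:=\Ee\,T'(\xi^1)^2$ is finite.

Gross's logarithmic Sobolev inequality \cite{Gr} states that
$$
\Ee[u^2\ln u^2]-\Ee[u^2]\ln\Ee[u^2]\le2\,\Ee|\nabla u|^2
$$
for every function $u=u(\xi)$ in the Gaussian Sobolev space $H^1$. We apply it to
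$$
u(\xi):=\sqrt F\bigl(y^1-rT(\xi^1),\dots,y^n-rT(\xi^n)\bigr).
$$
By Fubini's theorem this function belongs to that space for almost every $y$, and $\Ee[u^2]=F_r(y)$. Integrating in $y$, we obtain
$$
\int F\ln F-\int F_r\ln F_r\le2\,\tau r^2\int\bigl|\nabla\sqrt F\bigr|^2 .
$$
It remains to divide by $N$.
\qed

\pf{Proposition \ref{prop:HWI}}
We may assume $w>0$ and $H(G)<\infty$.

\step{Step 1. Comparison of the smoothed entropies.}
Let $(X,Y)$ be an optimal coupling of $F$ and $G$, independent of $Z$. Let $\Delta:=|X_J-Y_J|$, where $J$ is an independent uniform index in $\{1,\dots,N\}$. Then $\Ee\min(\Delta,1)=w$ and $\Ee\Delta^k\le2^kM$.

Jensen's inequality gives $H(G_r)\le H(G)$ and $\int G_r\ln G_r\ge\int G_r\ln F_r$. By \eqref{eq:loglip},
$$
H(F_r)-H(G)\le\frac1N\,\Ee\bigl[\ln F_r(X+rZ)-\ln F_r(Y+rZ)\bigr]\le4d\;\Ee\ln\Bigl(1+\frac\Delta r\Bigr).
$$

\step{Step 2. Large displacements.}
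When $\Delta>1$ we have $1+\Delta/r\le\Delta(1+1/r)$. Hence, in all cases,
$$
\ln(1+\Delta/r)\le\min(\Delta,1)/r+\ln_+\Delta .
$$
For $B\ge1$ we have $k\ln_+\Delta\le\un_{\{\Delta>1\}}\ln B+\Delta^k/B$. We choose $B:=2^kM/w$. Since $\Pp(\Delta>1)\le w$ and $M/w\ge2$, we find
$$
\Ee\ln_+\Delta\le\frac wk\,(1+\ln B)\le C\,w\ln(M/w).
$$
Together with Step 1 and Lemma \ref{lem:noise}, this gives
$$
H(F)-H(G)\le Cr^2I(F)+Cw/r+Cw\ln(M/w).
$$
We conclude by taking $r:=(w/I(F))^{1/3}$.
\qed

\subsection{The optimal rate of entropy chaos}

\pf{Theorem \ref{th:C}}

\step{Step 1. The upper bound.}
We have $H(f^{\otimes N})=H(f)$ and $I(f^{\otimes N})=I(f)$. Applying Proposition \ref{prop:HWI} to $G^N$ and $f^{\otimes N}$, in both orders, we get \eqref{eq:C}.

Now let $(G^N)$ be $f$-chaotic, with $M_k(G^N_1)$ and $I(G^N)$ bounded. Then $M_k(f)<\infty$. The Fisher information is weakly lower semicontinuous and satisfies $I(G^N_1)\le I(G^N)$, see \cite[Lemmas 3.5 and 3.7]{HM}. Thus $I(f)<\infty$. Since $\Omega_2\to0$, Theorem \ref{th:A} gives $\Omega_N\to0$, and \eqref{eq:C} gives $H(G^N)\to H(f)$.

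\step{Step 2. The lower bound.}
Let $f$ be the standard Gaussian density on $\R^d$, let $r:=N^{-1/4}$, and define
$$
g(x):=f(x)\Bigl(1+\frac12\sin\frac{x^1}r\Bigr),\qquad G^N:=(1-r^2)\,f^{\otimes N}+r^2g^{\otimes N}.
$$
The function $g$ is a probability density, because $g-f$ is odd. As $G^N_1\le\frac32f$, every moment of $G^N_1$ is bounded in $N$. We have $I(g)\le Cr^{-2}$, so $I(G^N)\le C$ by convexity. An integration by parts in $x^1$ gives $\|g-f\|_*\le Cr$. Therefore
$$
0<\Omega_N\le r^2\,W_1(g,f)\le Cr^3,
$$
and the sequence is $f$-chaotic.

Let $\Phi(s):=(1+s)\ln(1+s)-s$, which is at least $s^2/3$ for $|s|\le1/2$. The function $(g-f)\ln f$ is odd, so that
$$
H(g)-H(f)=\int f\,\Phi\Bigl(\frac12\sin\frac{x^1}r\Bigr)\ge\frac{1-e^{-2/r^2}}{24}\ge\frac1{48}.
$$
Finally, we use $(s+s')\ln(s+s')\ge s\ln s+s'\ln s'$ for the two terms of $G^N$. This gives
$$
H(G^N)\ge(1-r^2)H(f)+r^2H(g)-\frac{\ln2}N\ge H(f)+\frac{r^2}{48}-r^4\ln2 .
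$$
For large $N$ we conclude that $H(G^N)-H(f)\ge r^2/96\ge c\,\Omega_N^{2/3}$.
\qed

\begin{thebibliography}{99}

\bibitem{AST} L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, {\it Probab. Theory Related Fields} 173 (2019).

\bibitem{ALPC} E. Aras, K.-Y. Lee, A. Pananjady, T. A. Courtade, A family of Bayesian Cram\'er--Rao bounds, and consequences for log-concave priors, arXiv:1902.08582.

\bibitem{BL} S. Bobkov, M. Ledoux, A simple Fourier analytic proof of the AKT optimal matching theorem, {\it Ann. Appl. Probab.} 31 (2021); arXiv:1909.06193.

\bibitem{Bo} B. Borda, Empirical measures and random walks on compact spaces in the quadratic Wasserstein metric, arXiv:2110.00295.

\bibitem{Ca} K. Carrapatoso, Quantitative and qualitative Kac's chaos on the Boltzmann's sphere, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 993--1039.

\bibitem{CE} K. Carrapatoso, A. Einav, Chaos and entropic chaos in Kac's model without high moments, arXiv:1303.4042.

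\bibitem{CW} J. L. Carter, M. N. Wegman, Universal classes of hash functions, {\it J. Comput. System Sci.} 18 (1979), 143--154.

\bibitem{CO} E. Cinti, F. Otto, Interpolation inequalities in pattern formation, {\it J. Funct. Anal.} 271 (2016).

\bibitem{FLW} X. Feng, C. Liu, Z. Wang, Uniform-in-time relative entropy estimates for Kac's approximation of the Landau equation, arXiv:2608.29815.

\bibitem{FG} N. Fournier, A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, {\it Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{Gr} L. Gross, Logarithmic Sobolev inequalities, {\it Amer. J. Math.} 97 (1975), 1061--1083.

\bibitem{HM} M. Hauray, S. Mischler, On Kac's chaos and related problems, {\it J. Funct. Anal.} 266 (2014), 6055--6157; arXiv:1205.4518.

\bibitem{IS} Yu. I. Ingster, I. A. Suslina, {\it Nonparametric goodness-of-fit testing under Gaussian models}, Lecture Notes in Statistics 169, Springer, 2003.

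\bibitem{Kac} M. Kac, Foundations of kinetic theory, in {\it Proceedings of the Third Berkeley Symposium on Mathematical Statistics and Probability}, vol. III, 1956, 171--197.

\bibitem{Le} M. Ledoux, Sobolev--Kantorovich inequalities, {\it Anal. Geom. Metr. Spaces} 3 (2015).

\bibitem{MM} S. Mischler, C. Mouhot, Kac's program in kinetic theory, {\it Invent. Math.} 193 (2013), 1--147.

\bibitem{OV} F. Otto, C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, {\it J. Funct. Anal.} 173 (2000), 361--400.

\bibitem{PW} Y. Polyanskiy, Y. Wu, Wasserstein continuity of entropy and outer bounds for interference channels, {\it IEEE Trans. Inform. Theory} 62 (2016); arXiv:1504.04419.

\bibitem{RS} M. Raginsky, I. Sason, {\it Concentration of measure inequalities in information theory, communications and coding}, second edition, arXiv:1212.4663.

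\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, in {\it \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\end{thebibliography}

\end{document}
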